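# Stability of the localization length against dilute resonances in two and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Anderson model in dimension $d\ge2$ with a fraction $f$ of its sites replaced by resonances of coupling strength $v$. We prove that in the localized phase the localization length changes by at most $C_\tau f^{1-\tau}$, for every $\tau>0$. The constant depends neither on $v$ nor on the resonance energies, and no bound $o(f)$ holds in this generality. The mean density of states near a common resonance energy, in contrast, is at least of order $f/v^2$. It also follows that the localization length of the standard Anderson model is Hölder continuous, of every order below one, in the energy and the disorder.

PACS: 71.55.Jv, 72.15.Rn

A wave in a random medium can be held for a long time by a scatterer with an internal resonance. For light this strongly lowers the diffusion constant [1], and random matrix theory predicts the same for electrons [2]. Whether such scatterers also alter Anderson localization depends on the geometry. In a chain the wave must cross every resonance, and a few weakly coupled ones shorten the localization length drastically [3].

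Elattari and Kottos [4] examined the two-dimensional case. They found a peak in the density of states (DOS), while their simulations on cylinders showed no visible change in the localization length. They argued that the wave goes around the resonances, and expected the same in three dimensions.

Rigorous work has addressed related questions. Lyapunov exponents are Hölder continuous in the energy at fixed width [5], and the dependence of the DOS on the single-site law is controlled in all dimensions [6]. Localization holds at strong disorder [7] and can be certified in finite volume [8]. A recent preprint obtains it at every disorder in the plane [9]. We know of no published bound on the response of the infinite-width localization length to dilute singular defects. The analogous quantity in first-passage percolation is Lipschitz in the defect concentration [10]. Those proofs count defects on an optimal path, whereas a Green function inside the spectrum is a sum of interfering paths.

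Here we prove an almost linear bound in every dimension $d\ge2$, uniformly in the parameters of the resonances. This turns the observation of Ref. [4] and its proposed extension into a quantitative theorem. In place of an optimal path we use the heavy tails of the local Green function, which limit cancellations between different routes.

The Hamiltonian is
$$H=\sum_x\epsilon_x|x\rangle\langle x|+\sum_{x\sim y}t_{xy}|x\rangle\langle y| \tag{1}$$
on the cylinder $\mathbb Z\times(\mathbb Z/M\mathbb Z)^{d-1}$. Each site is independently a *resonance*, with probability $f$, or a *host*. Host energies are independent and uniform on $I=[-W/2,W/2]$. Resonance energies are independent with any compactly supported law $\nu$. In Ref. [4], $\nu$ is a point mass at $E_r$. The hopping is $1$ between hosts and a real $v\neq0$ on all other bonds.

We write $|x-y|$ for the distance in the maximum norm and $\Lambda_n(x)$ for its balls, with $\Lambda_n=\Lambda_n(0)$. "Steps" refer to graph distance, and "slices" are the sets $x_1=\text{const}$.

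Fix a real energy $E$, and let $\gamma_M=1/l_M$ be the smallest nonnegative Lyapunov exponent. The transfer matrices between successive resonance-free slices are independent, identically distributed and symplectic, with integrable logarithmic norm. Their support contains the one-slice matrices of the Anderson model, which generate a Zariski dense subgroup. Hence $\gamma_M>0$ by the theorem of Goldsheid and Margulis [11].

Call a set $U$ *admissible* if every bond leaving it joins two hosts. For finite or cofinite admissible $U$, the equation $(H_U-E)\psi=\delta_x$ almost surely has a unique $\ell^2$ solution $G_U(\cdot,x)$. We write $G$ when $U$ is the whole cylinder.

To see this, note that $\gamma_M>0$ reduces the cofinite problem to a square linear system on a finite piece, which we end with two host slices on each side. In both cases the determinant is a polynomial in the host energies of the piece. Set these equal to $i$. A null vector then vanishes on these hosts, hence also beyond the piece. A rightmost point $x$ of its support would be a resonance, and the equation at $x+e_1$ would give $\psi(x)=0$. So the polynomial is nonzero.

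We shall use two identities. If $H\psi=E\psi$ on a finite admissible set $U\ni x$, then
$$\psi(x)=\sum_{u\in U,\ u'\notin U,\ u\sim u'}\big[G(x,u')\psi(u)-G(x,u)\psi(u')\big]. \tag{2}$$
Here $G$ may belong to any system that agrees with ours on $U$ and its boundary bonds. Next, let $G[U]$ be the restriction of the matrix $G$ to $U$. For $a,b\notin U$, block elimination gives
$$\begin{gathered}G[U]^{-1}=H_U-E-\Sigma^U,\qquad G(\cdot,a)|_U=G[U]\alpha^U,\qquad G(\cdot,b)|_U=G[U]\beta^U,\\ G(a,b)=G_{U^c}(a,b)+\alpha^U\cdot G[U]\beta^U .\end{gathered}\tag{3}$$
Up to sign, the entries of $\Sigma^U,\alpha^U,\beta^U$ are sums of entries of $G_{U^c}$ over outside neighbours. They are supported on the boundary of $U$ and do not depend on the energies in $U$.

**Lemma 1.** *Fix the positions of the resonances and let $t\ge2$. Each statement holds with probability at least $1-C/t$ when only the indicated energies are averaged.*

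*(a) If $y$ is a host, $|G(x,y)G(y,z)|\le t|G(x,z)|$. Average over $\epsilon_y$.*

*(b) If $x,y$ are hosts, $|G(x,y)|\le t$. Average over $\epsilon_x,\epsilon_y$.*

*(c) If $w\sim w'$ and all sites within two steps of $w$ are hosts, then $|G(w,w')|\ge t^{-C}$. Moreover, for a given $a$, the numbers $|G(a,w)|$ and $|G(a,w')|$ agree within a factor $t^C$. Average over those sites. The exponents depend only on $d$.*

*Parts (a) and (b) also hold for $G_U$ and at complex energies.*

*Proof.* The entry $G(x,z)$ is a ratio of affine functions of $\epsilon_y$, with derivative $-G(x,y)G(y,z)$. Unless it vanishes identically, its logarithmic derivative is a difference of at most two simple poles. This exceeds $t$ on a set of length at most $8/t$, which proves (a). Taking $x=y=z$, and then $x=z$, gives the familiar bound (b) of Ref. [7].

For (c), let $V$ consist of $w$ and its neighbours. Part (b) for $G_{V^c}$ gives $\|G[V]^{-1}\|\le Ct$. By (3), the $(w,w')$ entry of $G[V]^{-1}$ equals $1$. Each term of the corresponding cofactor of $G[V]$ contains a chain of entries from $w$ to $w'$. By (a) and (b) it is at most $t^{2d}|G(w,w')|$. Cramer's rule gives $1\le Ct^{4d+1}|G(w,w')|$, and (a) gives the remaining claim. ∎

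Consider first the DOS $\rho$, with all resonances at $E_r$. For a resonance $y$ whose neighbours are hosts,
$$G(y,y;z)=[E_r-z-v^2\Sigma(z)]^{-1},$$
where $\Sigma$ is a sum of $4d^2$ entries of the Green function with $y$ removed. Put $z=E_r+i\eta$ with $\eta=C_1v^2$. For $C_1=C_1(d,W)$ large, Lemma 1(b) gives $|v^2\Sigma|\le\eta/5$ with probability at least $1/2$. Then $\eta\operatorname{Im}G(y,y;z)\ge3/4$. Energies farther than $2\eta$ from $E_r$ contribute at most $1/5$ to this quantity, so more than half of the spectral weight of $y$ lies within $2\eta$. Therefore
$$\int_{|E'-E_r|\le2C_1v^2}\rho(dE')\ge\tfrac14f(1-f)^{2d}. \tag{4}$$

We come now to the localization length $l_\infty=\lim_{M\to\infty}l_M$, defined as in Refs. [4,12]. We call $(E,W)$ *localized* if the model with $f=0$ satisfies the usual fractional-moment bound. That is, for some $s\in(0,1)$ and $c,C>0$, along some sequence of tori whose sides tend to infinity,
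$$\limsup\ \mathbb E|G_{\rm torus}(0,x)|^s\le Ce^{-c|x|}\qquad(x\in\mathbb Z^d). \tag{5}$$
This holds for large $W$ in every dimension [7]. For $d=2$, Ref. [9] reports it for all $W>0$ and $|E|<4+W/2$, which includes the value $W=4$ of Ref. [4]. We have not checked that preprint, and nothing below uses it.

**Theorem.** *Let $d\ge2$ and $|E|<2d+W/2$, and let $(E,W)$ be localized. For every $\tau>0$ there are $f_0,C>0$, depending only on $d,E,W,\tau$, with the following property. For all $f\le f_0$, all $v\ne0$ and all $\nu$, the limit $l_\infty$ exists in $(0,\infty)$ and*
$$|\,l_\infty(f,v,\nu)-l_\infty(0)\,|\le Cf^{1-\tau}. \tag{6}$$

The proof shows that $-\log|G|$ is nearly a metric, bounds its sensitivity to individual sites, and then passes to infinite distance. All constants are independent of $f,v,\nu,M$ unless stated otherwise. In Lemmas 2–5, finitely many sites may have a different resonance probability, at most $f_0$.

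We begin with the geometry. A site is *dirty* if it lies within distance $K$ of a resonance. The constant $K$ is fixed in the proof of Lemma 5, and $f_0$ is chosen after it. A *cluster* is a component of dirty sites, two sites being linked if $|x-y|=1$.

A cluster of $j$ sites contains at least $j(2K+1)^{-d}$ resonances, connected at range $2K+1$. Counting such sets gives
$$\mathbb P(\text{the cluster of }x\text{ has at least }j\text{ sites})\le C_K(C_Kf_0)^{j(2K+1)^{-d}-1}, \tag{7}$$
even if one site is forced to be a resonance. The union $U^*$ of any set $U$ with the clusters meeting it is admissible.

A cluster much smaller than $M$ can be viewed in $\mathbb Z^d$. Its *hull* is obtained by adding the finite components of its complement. Its *rim* consists of the sites outside the hull at distance one from the cluster. The rim has no dirty sites and is connected by lattice bonds [13]. This is the bypass of Ref. [4], and it is where $d\ge2$ enters.

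Write $\|\psi\|_{x,n}$ for the maximum of $|\psi|$ over the hosts in $\Lambda_n(x)$. The next lemma is a multiscale argument in the manner of Ref. [14], arranged so that only hosts are involved.

**Lemma 2.** *Let $f_0$ be small and $n,M$ large. With probability at least $1-e^{-n^{1/8}}$, every solution of $H\psi=E\psi$ on $\Lambda_n(x)$ satisfies $\|\psi\|_{x,0}\le e^{-n^{1/8}}\|\psi\|_{x,n}$.*

*Proof.* Call $x$ $(n,\theta)$-*opaque* if $\|\psi\|_{x,n}\le\theta\|\psi\|_{x,3n}$ for all solutions on $\Lambda_{3n}(x)$. This event depends only on $\Lambda_{3n+1}(x)$. Let $P(n,\theta)$ be the supremum over $x$ of its failure probability.

Cover $\Lambda_{300n}(x)$ by a bounded number of balls of radius $n$, and put $\Omega=\Lambda_{300n}(x)^*$. Suppose that:

- any two non-opaque centres are within $7n$ of each other;
- the clusters meeting $\Omega$ have fewer than $n$ sites;
- all entries of $G_\Omega$ between hosts are at most $1/\theta$.

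For $n_*=150n$ or $n_*=250n$, all centres at distance between $n_*-25n$ and $n_*+25n$ from $x$ are then opaque. Let $x'\in\Lambda_{100n}(x)$ be a host, and let $u$ be an end of a bond leaving $\Lambda_{n_*}(x)^*$. Apply opacity four times to $G_\Omega(x',\cdot)$, starting at $u$ and moving by at most $4n$ each time. This gives $|G_\Omega(x',u)|\le\theta^3$. By (2), $x$ is $(100n,\theta^2)$-opaque if $Cn^d\theta\le1$. Independence, (7) and Lemma 1(b) yield
$$P(100n,\theta^2)\le CP(n,\theta)^2+Cn^{2d}(\theta+e^{-cn}).$$

For $f=0$, use (2) on $\Lambda_{2n_0}(x)$ with the torus Green function. By (5), $P(n_0,n_0^{-3d})$ is as small as we wish for large $n_0$. It stays small if $f_0n_0^d$ is small. Induction now gives $P(100^kn_0,n_0^{-3d2^k})\le2^{-2^k}$. The lemma follows because $\log2/\log100>1/8$. ∎

With Lemma 1(b), this gives decay of $G$ between distant hosts. It also gives *locality*. If two systems agree on $\Lambda_{n+1}(x)$, and $x$ and $y\in\Lambda_n(x)$ are hosts, the difference of their functions $G(\cdot,y)$ is a solution on $\Lambda_n(x)$. Their values of $G(x,y)$ therefore differ by at most $2e^{-n^{1/8}/2}$, except with probability $Cn^de^{-n^{1/8}/2}$.

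Now fix a small $\delta<1/10$. For large $N\le M^3$ put
$$r=\lceil N^\delta\rceil,\qquad h=\log^2N,\qquad L=N^{20}.$$
In factors $r^C$ the exponent will depend only on $d$. We write "w.o.p." (with overwhelming probability) when the failure probability decays faster than every power of $N$.

W.o.p., throughout $\Lambda_{3L}$, clusters have at most $h$ sites and Lemma 1 holds for $G$ with $t=e^h$. We call this the *regular event*. It also holds w.o.p. with one forced resonance. Define
$$T(a,b)=-\log\max\{|G(x,y)|:\ x\in\Lambda_r(a),\ y\in\Lambda_r(b)\text{ hosts}\},$$
and call a site *open* if it lies in no hull.

**Lemma 3.** *On the regular event, for $a,b,b'\in\Lambda_{10N}$:*

*(i) $T(a,b)=-\log|G(x,y)|+O(r^2)$ for any open $x\in\Lambda_r(a)$ and $y\in\Lambda_r(b)$.*

*(ii) $-h\le T(a,b)\le Cr^2(1+|a-b|)$, and $T(a,b')\le T(a,b)+T(b,b')+Cr^2$.*

*(iii) If $|a-b|>N+3r$, then $T(a,b)\ge\min_{|y-a|=N}[T(a,y)+T(y,b)]-r$.*

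*Proof.* Hulls are nested or disjoint, and the rim of a maximal hull is open. So every ball of radius $r$ contains open sites. Join two open sites $x,x'$ by a shortest path, and replace its passages through maximal hulls by detours along their rims. The new path has at most $Ch|x-x'|$ steps and no dirty site. Lemma 1(c) gives, for any source $z\in\Lambda_{3L}$,
$$|G(z,x)|\le e^{h^3|x-x'|}|G(z,x')|,\qquad |G(x,x')|\ge e^{-h^3(1+|x-x'|)}. \tag{8}$$
Let $x$ be any host with $|x-z|>2h$. If it is not open, apply (2) on its maximal hull, with Lemma 1(b,c). In either case
$$|G(z,x)|\le e^{h^3}|G(z,x')|\quad\text{for some open }x'\in\Lambda_{2h}(x). \tag{9}$$

If $|a-b|>3r$, statement (i) follows from (8) and (9) at both ends. Otherwise it follows from (8) and Lemma 1(b). Statement (ii) follows from (i), (8) and Lemma 1(a,b). For (iii), apply (2) on $\Lambda_N(a)^*$. It has at most $CN^d$ boundary bonds, each within $r$ of a site with $|y-a|=N$. ∎

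By (ii), moving an argument of $T$ by a distance $j\ge1$ changes $T$ by $O(r^2j)$. To take expectations we truncate. Put
$$\omega=e^{-r^3N},\qquad \lambda(X)=-\log\min\{1,\max(|X|,\omega)\},\qquad \hat T=\lambda(e^{-T}).$$
Then $|\hat T-T|\le h$ on the regular event.

We next estimate the sensitivity of $X=G(a,b)$, for $a,b\in\Lambda_{4N}$. Call $w\ne a,b$ *eligible* if $w$ and its neighbours are hosts. By (3),
$$X=G_{\{w\}^c}(a,b)+\frac{B_w}{\epsilon_w-\sigma_w},\qquad B_w=\alpha^{\{w\}}\beta^{\{w\}}=\frac{G(a,w)G(w,b)}{G(w,w)^2},$$
where $\sigma_w=E+\Sigma^{\{w\}}$. Since $|E|<2d+W/2$, we can fix a nondegenerate closed interval $I'$ in the interior of $I$ with $E-I'\subset(-2d,2d)$. Put
$$q_w=\min\Big\{1,\frac{|B_w|}{|X|+\omega}\Big\}$$
if $a,b$ are hosts, $w$ is eligible and $\sigma_w\in I'$. Otherwise put $q_w=0$.

**Lemma 4.** $\ \sum_{w\in\Lambda_{2L}}\mathbb E\,q_w\le r^CN$.

*Proof.* We first record a density bound, obtained by Esseen's Fourier method [15]. Let $g_w=1/(\epsilon_w-s_w)$ with fixed $s_w\in I$, and let the real numbers $c_w$ satisfy $\sum|c_w|=1$. We claim that $\sum c_wg_w$ has density at most $C(W)$.

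Each $g_w$ has density at most $W$, equal to $1/(Wg^2)$ on at least one of the half-lines $\pm g>2/W$. Let $\varphi_w$ be its characteristic function and $g_w'$ an independent copy. Integrate over $u\le\pm g_w\le2u$, with $u=\max(2/W,2\pi/|\xi|)$, to get
$$1-|\varphi_w(\xi)|^2=\mathbb E[1-\cos\xi(g_w-g_w')]\ge c\min(1,|\xi|).$$
Together with $\int|\varphi_w|^2\le2\pi W$, this gives $\int|\varphi_w|^k\le C/k$ for real $k\ge2$. If some $|c_w|\ge1/2$, the claim is immediate. Otherwise Hölder's inequality proves it:
$$\int\prod_w|\varphi_w(c_w\xi)|\,d\xi\le\prod_{c_w\neq0}\Big(\frac1{|c_w|}\int|\varphi_w|^{1/|c_w|}\Big)^{|c_w|}\le C .$$

Split $\Lambda_{2L}$ into at most $(2r+1)^d$ classes of $r$-separated sites. Condition on the resonances, with $a,b$ hosts, and let $S$ be the set of eligible sites in one class. Take $s_w=E+\Sigma^S(w,w)$, which does not depend on the energies in $S$.

By Lemmas 1 and 2, w.o.p. the diagonal entries of $G[S]$ have modulus in $[e^{-2h},e^h]$, and the other entries are at most $e^{h-(r-1)^{1/8}}$. Put $\kappa=e^{-r^{1/9}}$. On this event, expansion about the diagonal gives, for all $U'\subset U\subset S$,
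$$\begin{gathered}|s_w-\sigma_w|\le\kappa,\qquad \sum_{w,w'\in S}|G(w,w')-\delta_{ww'}g_w|\le\kappa,\\ \|\alpha^U\|_\infty\le e^{Ch},\qquad \|\alpha^{U'}-\alpha^U|_{U'}\|_\infty\le\kappa\|\alpha^U\|_\infty,\end{gathered}\tag{10}$$
and likewise for $\beta$. The last bound uses $G[U']\alpha^{U'}=(G[U]\alpha^U)|_{U'}$. In particular, every $w\in S$ with $q_w\ne0$ belongs to $S_0=\{w\in S:s_w\in I\}$.

We sort $S_0$ by the amplitude arriving from $a$, as in Dijkstra's shortest-path algorithm:
$$\chi_j=\|\alpha^{S_j}\|_\infty,\qquad A_j=\{w\in S_j:|\alpha_w^{S_j}|\ge\chi_j/2\},\qquad S_{j+1}=S_j\setminus A_j .$$
By (10), $\chi_{j+1}\le\frac23\chi_j$. After $Cr^3N$ rounds all remaining sites have $|B_w|\le\omega^2$, and their contribution is negligible.

The event that $S_0,A_0,\dots,A_j$ are prescribed sets does not involve the energies in $A_j$, because $A_j\subset S_i$ for $i\le j$. Condition on this event and on all energies outside $A=A_j$. The energies in $A$ remain independent and uniform, and the numbers $c_w=\alpha_w^A\beta_w^A$ are fixed.

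When (10) holds, all $|\alpha^A_w|$ lie in $[\chi_j/3,2\chi_j]$. Hence $\|\alpha^A\|_\infty\|\beta^A\|_\infty\le6\|c\|_1$, and (3) and (10) give
$$\sum_{w\in A}|B_w|\le2\|c\|_1,\qquad \Big|X-G_{A^c}(a,b)-\sum_{w\in A}c_wg_w\Big|\le6\kappa\|c\|_1 .$$
If $c=0$, this round contributes nothing. Otherwise, since $\kappa|S|\to0$,
$$\sum_{w\in A}q_w\le\min\{|S|,4/Y\},\qquad Y=\frac{|G_{A^c}(a,b)+\sum c_wg_w|}{\|c\|_1}.$$
The conditional density of $Y$ is bounded, so the right side has mean at most $C\log N$. Summing over rounds and classes proves the lemma. ∎

The next lemma compares an arbitrary change at a site $y$ with the quantities $q_w$ nearby. Let $X$ be computed with a host at $y$. Let $X'$ be computed after this host is replaced either by an independent host or by a resonance. Put $\Delta=\lambda(X')-\lambda(X)$ if $a,b$ are hosts, and $\Delta=0$ otherwise.

**Lemma 5.** *If $y\in\Lambda_L$ is farther than $r$ from $a$ and $b$, then*
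$$\mathbb E(|\Delta|+\Delta^2)\le r^C\sum_{w\in\Lambda_r(y)}\mathbb E\,q_w+L^{-d}.$$

*Proof.* We first find a site with $\sigma_w\in I'$. Let $Q$ be a cube of side $n_1$ whose sites and neighbours are hosts. The matrix $\Sigma^Q$ has rank $O(n_1^{d-1})$. Move all energies in $Q$ from the lowest third of $I'$ to the highest third. Since $E-I'$ lies inside the free band, $H_Q-E$ loses at least $cn_1^d$ negative eigenvalues. For a large fixed $n_1$, the number of negative eigenvalues of $H_Q-E-\Sigma^Q$ must therefore change.

Sample the initial and final energies uniformly from these thirds, and move them one at a time. During some move the determinant vanishes, which means $\sigma_w\in I'$ for the site being moved. Each intermediate configuration has bounded density relative to the true law. Thus, conditionally on everything outside $Q$,
$$\mathbb P(\sigma_w\in I'\text{ for some }w\in Q)\ge c_0(d,E,W)>0. \tag{11}$$

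We next choose a block around $y$. Set
$$p=20d+4,\qquad k_1=dn_1+2,\qquad k_2=k_1+\lceil2p/\delta\rceil,\qquad K=k_2+2 .$$
Since $|\Delta|+\Delta^2\le N^3$, events of probability $O(N^{-p})$ can be discarded.

Count $y$ as a resonance when forming clusters. Let $F$ and $\Gamma$ be the hull and rim of its cluster. Let $\Gamma_k$ be the set of sites within $k$ steps of $\Gamma$, and put $U_k=F\cup\Gamma_k$. For $k\le K$, the set $\Gamma_k$ is connected and consists of hosts other than $y$. By (7) we may assume $|\Gamma_K|\le c_1\log N$, where $c_1$ is as small as we wish if $f_0$ is small.

For $k_1\le k\le k_2$, the block $U_k$ is admissible in both configurations. Conditionally on the energies outside $U_{k+1}$, Lemma 1(b) bounds the probability of $\|\Sigma^{U_k}\|>r$ by $r^{-1/2}$. By successive conditioning, this occurs for all these $k$ with probability at most $N^{-p}$.

It therefore suffices to treat each $k$ on the event $\|\Sigma^U\|\le r$, where $U=U_k$. Condition on the resonances other than $y$ and on the energies outside $U$. This fixes
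$$X_0=G_{U^c}(a,b),\qquad J=\|\alpha^U\|_1\|\beta^U\|_1,\qquad q=\min\Big\{1,\frac J{|X_0|+\omega}\Big\}.$$
The vectors $\alpha^U,\beta^U$ are supported on the outer layer of $U$. Applying $G[U]^{-1}$ in (3) thus gives, in either configuration,
$$J\le r^4\max_{u\in\Gamma_k}|G(a,u)|\ \max_{u\in\Gamma_k}|G(u,b)|. \tag{12}$$

We bound $\Delta$ in terms of $q$. By Lemma 1(b), each of $|X-X_0|$ and $|X'-X_0|$ exceeds $tJ$ with conditional probability at most $Ch/t$. Also
$$\min\{1,|\lambda(X)-\lambda(X_0)|\}\le\frac{C|X-X_0|}{|X_0|+\omega},$$
and the same holds for $X'$. The conditional mean of $\min(1,|\Delta|)$ is therefore at most $Chq\log(2/q)\le r(q+N^{-p})$.

On the regular events of both configurations, Lemma 1(c) gives $|G(u,u')|\ge e^{-Ch^2}$ for $u,u'\in\Gamma_k$. Two uses of Lemma 1(a), with (12), give $J\le e^{h^3}\min(|X|,|X'|)$. Since $|X-X'|\le2e^hJ$, we obtain $|\Delta|\le r$. Thus w.o.p.
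$$|\Delta|+\Delta^2\le2r^2\min(1,|\Delta|).$$

It remains to bound $q$ in terms of the $q_w$, with a host at $y$. We may assume $J\ne0$. For a bond $ww'$ with $w\in\Gamma_{k-2}$, Lemma 1(c) averages only over energies in $U$. Hence $\big|\log|G(a,w)/G(a,w')|\big|$ has bounded conditional mean. If $c_1$ is small, Markov's inequality bounds the sum over all these bonds by $\log r$, except with probability $c_0/10$. The values of $|G(a,\cdot)|$ on $\Gamma_{k-1}$ then agree within a factor $r$. The same holds for $b$.

For the last layer, let $V\subset U$ consist of a site $w\in\Gamma_{k-1}$ and its neighbours. With $\mathcal A=G[U]^{-1}$,
$$G[V]^{-1}=\mathcal A_{VV}-\mathcal A_{V,U\setminus V}\;G_{V^c}[U\setminus V]\;\mathcal A_{U\setminus V,V}.$$
The rows of $\mathcal A$ indexed by $V$ have norm $O(r)$ and are supported on hosts in $U\cap\Gamma_K$. Lemma 1(b), averaging inside $U$, gives $\|G[V]^{-1}\|\le r^4$ for all these $V$ with probability $1-o(1)$. The proof of Lemma 1(c), with $t=r^4$, now extends the comparison to all of $\Gamma_k$, with a factor $r^C$.

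Choose $Q$ to meet $\Gamma$, and combine these facts with (11), (12) and Lemma 1(b). With conditional probability at least $c_0/2$, some $w\in Q$ satisfies
$$\sigma_w\in I',\quad |G(a,w)G(w,b)|\ge r^{-C}J,\quad |G(w,w)|\le r,\quad |X|\le|X_0|+rJ .$$
For this site $q_w\ge r^{-C}q$. We now average over the conditioning and sum over $k$. Requiring a host at $y$ costs at most a factor $2$. ∎

Let $|b|=N$, and let $\Delta_y$ be the change of $\hat T(0,b)$ under either replacement at $y$. If $y$ is farther than $2r$ from $0$ and $b$, apply Lemmas 4 and 5 to each pair of sites in the definition of $T$. For the other $O(r^d)$ sites, first shift both endpoints by $10re_1$. By Lemma 3, this changes $\hat T$ by $O(r^3)$ w.o.p. in both configurations. We obtain
$$\sum_{y\in\Lambda_L}\mathbb E(|\Delta_y|+\Delta_y^2)\le r^CN. \tag{13}$$

By locality, resampling everything outside $\Lambda_L$, at concentration $f$ or $0$, changes the relevant entries of $G$ by at most $e^{-N^2}\ll\omega$ w.o.p. The Efron–Stein inequality [16] bounds a variance by half the sum of the mean square changes under resampling of each variable. Treating the exterior of $\Lambda_L$ as one variable, we get
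$$\operatorname{Var}\hat T(0,b)\le r^CN. \tag{14}$$
As in Russo's formula, the derivative of $\mathbb E\hat T$ with respect to the concentration inside $\Lambda_L$ is $\sum_y\mathbb E\Delta_y$, for replacement by a resonance. Integrating from $0$ to $f$ gives
$$|\mathbb E_f\hat T(0,b)-\mathbb E_0\hat T(0,b)|\le fr^CN+1. \tag{15}$$

To pass to infinite distance we turn (14) into a rate of convergence, following an idea from first-passage percolation [17]. Let $m(b)=\mathbb E\hat T(0,b)$, evaluated at scale $N=|b|$, and let $m_N=\min_{|b|=N}m(b)$. Assume $2N\le M^3$. By Lemma 3(i), the functions $T$ at scales $N$ and $2N$ differ by $O(r^2)$ w.o.p. Thus Lemma 3(ii) gives
$$m(2b)\le2m(b)+Cr^2\qquad\text{if }b_1=|b|=N. \tag{16}$$

For $|b|=2N$, apply Lemma 3(iii) around $0$ and then around $b$. If the intermediate point is already within $3r$ of the second sphere, use (ii) for the second step. W.o.p.,
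$$T(0,b)\ge\min_{|y|=N}T(0,y)+\min_{|y-b|=N}T(y,b)-Cr^3 .$$
Each sphere has a net of mesh $N^{1-1/(d+2)}$ with $CN^{d/(d+2)}$ points. By (14), the mean of the largest fluctuation over the net is at most $r^CN^{1-1/(d+2)}$. Passing to the net causes an error of the same order. With $\zeta=1/(d+3)$ and $\delta$ small,
$$m_{2N}\ge2m_N-N^{1-\zeta}. \tag{17}$$

Fix a large $N_0$. By locality, each $m(b)$ with $|b|=N_0$ converges as $M\to\infty$, and the limits have the symmetries of the cube. Put $\mu(N_0)=\lim_{M}m_{N_0}/N_0$. By symmetry the limiting minimum is attained at some $b$ with $b_1=N_0$. Iterating (16) from this $b$, and iterating (17), we find
$$|m_N/N-\mu(N_0)|\le CN_0^{-\zeta}+o(1)\qquad(N=2^kN_0\le M^3,\ M\to\infty). \tag{18}$$

Now take $N=2^kN_0\in[M^2,2M^2)$. We claim that
$$\gamma_M=m_N/N+o(1)\qquad(M\to\infty). \tag{19}$$
Only in this step may the errors depend on $v$ and $\nu$. They disappear in the limit.

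The functions $G(\cdot,z)$, with $z$ in slices $0$ and $1$, span the solutions decaying to the right. By Oseledets' theorem the slowest of them, $\psi$, decays at rate exactly $\gamma_M$. Let $\psi_n^*$ be the maximum of $|\psi|$ on slices $n$ and $n+1$, and put $d_n=\log(\psi^*_n/\psi^*_{n+N})$. The transfer matrices and their inverses are bounded, so $|d_n|\le C_{v,\nu}N$. Hence $N\gamma_M$ is the Cesàro limit of $\mathbb E\,d_{jN}$.

For $n\ge N$, work on the regular event centred at $ne_1$, including the sources $z$ in Lemma 1. At a resonance $x$, the equation at $x+e_1$ gives $|\psi(x)|\le C_{v,\nu}|\psi(x')|$ for some $x'$ with $x_1'>x_1$ and $|x'-x|\le2$. Repeating this at most $h$ times, we reach a host. Then (8), (9) and the transfer-matrix bound show that
$$\log\psi_n^*=\log|\psi(x)|+o(N)\quad\text{for open }x\in\Lambda_r(ne_1),$$
and likewise at $n+N$.

Write $T=T(ne_1,(n+N)e_1)$. Lemmas 1(a) and 3(i) give $d_n\le T+o(N)$. Identity (2) also holds for $\ell^2$ solutions on the half-cylinder $\{x_1>n\}^*$. With Lemma 3(ii) it gives $d_n\ge T-o(N)$, because $Mr^2=o(N)$. Therefore $\mathbb E\,d_n=m(Ne_1)+o(N)$, uniformly in $n$. The sphere $|b|=N$ consists of the slices $\pm N$, so Lemma 3(ii) and reflection give $m(Ne_1)=m_N+o(N)$. This proves (19).

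Since $N_0$ is arbitrary, (18) and (19) show that $\gamma=\lim_M\gamma_M$ exists. They also give $|\gamma-\mu(N)|\le CN^{-\zeta}$ for all large $N$, with $C$ independent of $f,v,\nu$. By (15),
$$|\gamma(f,v,\nu)-\gamma(0)|\le C\big(N^{-\zeta}+fN^{C(d)\delta}\big).$$
Choose $N=\lceil f^{-1/\zeta}\rceil$, and $\delta$ so small that $C(d)\delta\le\zeta\tau$. Then
$$|\gamma(f,v,\nu)-\gamma(0)|\le Cf^{1-\tau}. \tag{20}$$
Finally, for $f=0$, apply (2) on $\Lambda_{N/2}$ with the torus Green function. By (5) and Lemma 1(b), $T(0,b)\ge cN$ w.o.p. when $|b|=N\ll M$. Thus $\gamma(0)>0$, and (20) implies (6) for small $f_0$. The theorem is proved. ∎

The theorem has a consequence for the standard Anderson model. The proof of (20) used (5) only for an opacity event at one fixed scale. The probability of that event is continuous in $(E,W)$, so (20) holds uniformly near a localized point.

Two nearby parameter pairs give two intervals for $\epsilon_x-E$. Both models arise from the model on the intersection of these intervals by inserting resonances with $v=1$ and $f=O(|E-E'|+|W-W'|)$. Hence, near every localized point with $|E|<2d+W/2$,
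$$|l_\infty(E,W)-l_\infty(E',W')|\le C_\tau\big(|E-E'|+|W-W'|\big)^{1-\tau}. \tag{21}$$

The same construction shows that the right side of (6) cannot be replaced by $o(f)$. At $E=0$ and large $W$, the function $\gamma$ is continuous in $W$ and at least $\log W-C$ [7]. Its upper right derivative is therefore positive at some such $W$. Replacing $W$ by $W/(1-f)$ is an insertion of resonances at concentration $f$. Along a sequence $f\to0$, it changes $l_\infty$ by at least $cf$.

We turn last to the diffusion constant, which Ref. [4] takes from the quasi-one-dimensional relation $D=l_\infty/4\pi\rho$ [18]. We treat this relation as a definition, with $\rho$ averaged over the window in (4). Suppose $(E_r,W)$ satisfies the hypotheses of the theorem. Equations (4) and (6), with Wegner's bound $\rho_0\le1/W$ for the model without resonances [19], give
$$D(E_r)/D_0(E_r)\le Cv^2/f .$$
For $v^2\ll f\ll1$ the dip is thus arbitrarily deep, while the localization length contributes only a factor $1+O(f^{1-\tau})$.

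To summarize, dilute resonances change the localization length by at most $C_\tau f^{1-\tau}$ at every localized energy inside the band, in each dimension $d\ge2$. The bound is uniform even as $v\to0$, where the DOS peak diverges. The exponent is optimal up to the arbitrarily small loss $\tau$, which we have not removed. The threshold $f_0$ is not explicit, so the theorem describes the dilute limit and does not certify a particular simulated concentration.
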